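\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PT}{{\rm PT}}
\newcommand{\Pf}{{\rm Pf}}

\title{Note on the uniqueness of tree NLSM amplitudes\\ and their higher derivative corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the double copy structure and the Adler zero determine the tree amplitudes of the non-linear sigma model (NLSM) for any number $n\geq5$ of legs. This establishes a conjecture of Zhou and Wei under weaker assumptions. The zero is needed in only $n-1$ legs, no permutation symmetry or factorization is imposed, and any number of planar poles of any order is allowed. We then characterize, at every multiplicity and derivative order, all scalar amplitudes with the double copy structure, planar poles and no two-particle poles. For even $n$ there are $(n-1)!!-1$ of them at four derivatives, none Bose symmetric. At six derivatives there are exactly $n/2-1$ Bose symmetric ones, which we give in closed form.
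\end{abstract}

\section{Introduction}
\label{sec-intro}

The amplitudes of Goldstone bosons are constrained by their soft behavior. When one momentum is scaled as $k_i\to\tau k_i$, an amplitude of soft degree $\kappa$ obeys
\begin{equation}
\A=O(\tau^\kappa)\,,\qquad \tau\to0\,.\label{soft}
\end{equation}
The case $\kappa=1$ is the Adler zero \cite{Adler} of the non-linear sigma model (NLSM). Conditions of this type have been used to construct and classify effective theories \cite{CKNT,periodic}.

Zhou and Wei \cite{ZW} combined the Adler zero with the double copy structure, that is, with an expansion in bi-adjoint scalar (BAS) amplitudes $\A_{\rm S}$. They arrived at the formula \cite{DF,CMS}
\begin{equation}
\A_{\rm N}(\sigma)=\sum_{\rho\in S_{n-2}}\Big(\prod_{i=2}^{n-1}k_i\cdot X_i\Big)\,\A_{\rm S}(1,\rho,n|\sigma)\,,\label{ZWformula}
\end{equation}
where $X_i$ is the total momentum to the left of $i$ in $(1,\rho,n)$. Their derivation treats the BAS amplitudes as independent, although these satisfy the Bern-Carrasco-Johansson (BCJ) relations. After finding no inequivalent solution at $6$ and $8$ points, they conjectured that \eqref{ZWformula} is the only solution with polynomial, permutation symmetric coefficients.

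The closest uniqueness theorems do not cover this conjecture. Arkani-Hamed, Rodina and Trnka \cite{ART,Rodina} showed that the Adler zero fixes an ansatz with $n/2-2$ propagators per term. Carrasco and Rodina \cite{CR} showed that the BCJ relations fix a cyclic ansatz built on quartic graphs, by deriving the Adler zero and applying that result. A general BAS expansion, however, has $n-3$ propagators per term, two-particle poles among them. In this larger space the Adler zero alone is too weak, as the $8$-point function $s_{12}s_{34}s_{56}s_{78}/(s_{123}s_{1234}s_{12345})$ shows. Among recent arguments based on hidden zeros, \cite{Zhou26} assumes locality and unitarity, and \cite{RSN} concerns ${\rm Tr}(\phi^3)$. Higher derivative solutions of the BCJ relations have been counted by solving an ansatz order by order, at up to $8$ points \cite{CR,CPT,Kampf,BKOPT}.

In this note we prove the conjecture for all $n\geq5$. We need neither permutation symmetry nor polynomial coefficients, and we do not restrict the number, order or compatibility of the planar poles. The same proof excludes colored BCJ analogues of the Dirac-Born-Infeld and special Galileon amplitudes. We then drop the soft condition and describe all solutions without two-particle poles, for all $n$ and all derivative orders.

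The method is to pass to the Cachazo-He-Yuan (CHY) half-integrand and to solve the scattering equations for the momenta instead of the punctures. At fixed punctures the half-integrand becomes a polynomial in one unconstrained antisymmetric matrix, and both problems reduce to representation theory.

Section \ref{sec-background} collects the known facts we use and states our assumptions. Section \ref{sec-unique} proves the uniqueness of NLSM amplitudes. Section \ref{sec-higher} treats higher derivative orders, and section \ref{sec-summary} is a summary.

\section{Background}
\label{sec-background}

Subsection \ref{subsec-BAS} recalls the CHY description of BAS amplitudes. Subsection \ref{subsec-family} defines the class of amplitudes under study and their half-integrands.

\subsection{BAS amplitudes and scattering equations}
\label{subsec-BAS}

Throughout, $n\geq5$. The space-time dimension is large enough that the $s_{ij}=2k_i\cdot k_j$ obey only $s_{ij}=s_{ji}$, $s_{ii}=0$ and $\sum_js_{ij}=0$. They form a complex vector space $K$. A \emph{channel} is a set $L$ of legs with $2\leq|L|\leq n-2$, identified with its complement, and $s_L=\sum_{i<j\in L}s_{ij}$. It is a two-particle channel if $|L|=2$ or $n-2$, and a multi-particle channel otherwise. It is \emph{planar} for an ordering $\sigma$ if its legs are cyclically consecutive in $\sigma$.

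For distinct punctures $z_1,\dots,z_n\in\C$, set
\begin{equation}
z_{ij}=z_i-z_j\,,\qquad \omega_{ij}=\frac{s_{ij}}{z_{ij}}\,,\qquad\omega_{ii}=0\,,\qquad
\PT(\sigma)=\frac1{z_{\sigma_1\sigma_2}z_{\sigma_2\sigma_3}\cdots z_{\sigma_n\sigma_1}}\,.
\end{equation}
The matrix $\omega$ is antisymmetric. The scattering equations and momentum conservation together read
\begin{equation}
\sum_j\omega_{ij}=0\,,\qquad\sum_j\omega_{ij}z_j=0\,.\label{SE}
\end{equation}
We use the following results of \cite{CHY1,CHY2,CHY3,DG}, ignoring overall signs that depend only on $n$.
\begin{itemize}
\item For generic $s$ there are $(n-3)!$ solutions modulo M\"obius transformations, and
\begin{equation}
\A_{\rm S}(\sigma|\sigma')=\sum_{\rm solutions}\frac{\PT(\sigma)\,\PT(\sigma')}{\det'\Phi}\,,\label{BAS}
\end{equation}
where the Jacobian $\det'\Phi$ is permutation invariant.
\item Fix three legs $a,b,c$, and let $\alpha,\beta$ run over orderings of the others. The matrix $\A_{\rm S}(a,\alpha,b,c|a,\beta,c,b)$ is invertible. Its inverse is the Kawai-Lewellen-Tye (KLT) kernel
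\begin{equation}
{\cal S}[\alpha|\beta]=\prod_{i\neq a,b,c}\Big(s_{ai}+\sum_{j\prec i}s_{ji}\Big)\,,\label{kernel}
\end{equation}
where $j\prec i$ means that $j$ precedes $i$ in both $\alpha$ and $\beta$.
\item For even $n$ and $a<b$, let $\omega^{ab}$ be $\omega$ with rows and columns $a,b$ removed. On \eqref{SE}, the reduced Pfaffian $\Pf'\omega=(-1)^{a+b}\,\Pf(\omega^{ab})/z_{ab}$ is independent of $a,b$. It is odd under the exchange of two legs.
\end{itemize}

Let $Y_z\subset K$ be the space of solutions $s$ of \eqref{SE} at fixed $z$. Define
\begin{equation}
V=\C^n\big/\,{\rm span}\{(1,\dots,1),(z_1,\dots,z_n)\}\,,
\end{equation}
and let $e_i\in V$ be the images of the unit vectors. By \eqref{SE}, $Y_z$ is the space of all antisymmetric forms on $V$, with $\omega(e_i,e_j)=\omega_{ij}$. A non-zero vector with components $x+yz_i$ has at most one zero entry. Hence \emph{any $n-2$ of the $e_i$ form a basis of $V$}, and the entries of any $\omega^{ab}$ above the diagonal are free coordinates on $Y_z$. The spaces $Y_z$ form a vector bundle $Y$ over the configuration space of punctures. It is smooth and irreducible, and a generic point of $Y$ has generic $s$.

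\subsection{BCJ families and half-integrands}
\label{subsec-family}

A \emph{BCJ family} of mass dimension $2m$ assigns to each ordering $\sigma$ a rational function $\A(\sigma)$ on $K$, homogeneous of degree $m$, with two properties.
\begin{itemize}
\item[(i)] There are rational functions ${\cal C}(\rho)$, independent of $\sigma$, such that
\begin{equation}
\A(\sigma)=\sum_{\rho\in S_{n-2}}{\cal C}(\rho)\,\A_{\rm S}(1,\rho,n|\sigma)\,.\label{expansion}
\end{equation}
\item[(ii)] The denominator of $\A(\sigma)$ is a product of powers of $s_L$, with each $L$ planar for $\sigma$.
\end{itemize}
Property (i) is equivalent to the Kleiss-Kuijf and BCJ relations \cite{KK,BCJ}. Indeed, those relations leave $(n-3)!$ independent orderings, and the BAS amplitudes supply $(n-3)!$ independent solutions. Property (ii) is automatic for polynomial ${\cal C}(\rho)$. We call a family \emph{Bose symmetric} if it is invariant under simultaneous relabeling of orderings and momenta. This is assumed only where stated.

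Let $K_i\subset K$ be the subspace where $s_{ij}=0$ for all $j$. A family has soft degree $\kappa$ in leg $i$ if every $\A(\sigma)$ obeys \eqref{soft} on the lines
\begin{equation}
s=s^{(0)}+\tau s^{(1)}\label{line}
\end{equation}
with generic $s^{(0)}\in K_i$ and $s^{(1)}\in K$. For even $n$, the NLSM amplitudes $\A_{\rm N}$ are a non-zero BCJ family with $m=1$ and $\kappa=1$ \cite{KNT,CD}.

The \emph{half-integrand} of a family is the rational function $I=\sum_\rho{\cal C}(\rho)\,\PT(1,\rho,n)$ on $Y$. By \eqref{BAS},
\begin{equation}
\A(\sigma)=\sum_{\rm solutions}\frac{\PT(\sigma)\,I}{\det'\Phi}\,.\label{CHY}
\end{equation}
This relation is inverted in the usual way \cite{CHY2,CHY3}. Let $M$ and $M'$ be the square matrices of values of $\PT(a,\alpha,b,c)$ and $\PT(a,\beta,c,b)$ on the solutions, and let $W={\rm diag}(1/\det'\Phi)$. Then ${\cal S}^{-1}=MWM'^T$ and $\A=MWI$, so that
\begin{equation}
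I=\sum_{\alpha,\beta}\A(a,\alpha,b,c)\,{\cal S}[\alpha|\beta]\,\PT(a,\beta,c,b)\,.\label{KLT}
\end{equation}
Thus $\A$ and $I$ determine each other. Formula \eqref{KLT} holds on $Y$ for \emph{every} choice of $a,b,c$, a freedom we use repeatedly. It shows that $I$ is homogeneous in $s$ of degree
\begin{equation}
N=m+n-3\,.
\end{equation}

\section{Uniqueness of NLSM amplitudes}
\label{sec-unique}

The goal of this section is the following statement.

\begin{theorem}\label{thm1}
Let $n\geq5$, and let $\kappa\geq1$ be an integer. If a non-zero BCJ family of mass dimension $2m$ has soft degree $\kappa$ in $n-1$ legs, then
\begin{equation}
2m\geq2+(\kappa-1)(n-2)\,.\label{bound}
\end{equation}
If equality holds, then $\kappa=1$, $n$ is even, and $\A$ is a constant multiple of $\A_{\rm N}$.
\end{theorem}

Subsection \ref{subsec-4p} controls the singularities of $I$. Subsection \ref{subsec-mom} fixes its dependence on the momenta, and subsection \ref{subsec-punct} its dependence on the punctures.

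\subsection{$4$-point kinematics and singularities}
\label{subsec-4p}

For four distinct legs $a,b,c,d$, define $q^{abcd}\in K$ by
\begin{equation}
s_{ab}=s_{cd}=z_{ab}z_{cd}\,,\qquad s_{ac}=s_{bd}=-z_{ac}z_{bd}\,,\qquad s_{ad}=s_{bc}=z_{ad}z_{bc}\,,\label{q}
\end{equation}
with all other $s_{ij}$ zero. Substitution in \eqref{SE} shows that $q^{abcd}\in Y_z$. At this point $s_L=z_{ab}z_{cd}$ if $L$ separates $a,b$ from $c,d$. If $L$ does not contain exactly two of the four legs, then $s_L=0$.

A \emph{collision} of a set $J$, with $2\leq|J|\leq n-2$, is the limit
\begin{equation}
z_i=z_0+\epsilon u_i\quad(i\in J)\,,\qquad\epsilon\to0\,.\label{collision}
\end{equation}
Here the $u_i$ are fixed and distinct, and so are $z_0$ and the remaining punctures. A \emph{regular curve} is a choice of $s(\epsilon)\in Y_{z(\epsilon)}$ which is holomorphic at $\epsilon=0$. Linear combinations of regular curves are regular.

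\begin{lemma}\label{lem1}
{\rm(a)} On each $Y_z$, the linear forms $s_L$ are non-zero and pairwise non-proportional.

{\rm(b)} The form $s_L$ is non-zero on $Y_z\cap K_i$, unless $L$ is a channel $\{i,j\}$.

{\rm(c)} Each collision of $J$ has a regular curve on which $s_L$ has a non-zero limit for every channel $L\neq J$.
\end{lemma}

\begin{proof}
Evaluating $s_L$ on $q^{abcd}$ with $a,b\in L$ and $c,d\notin L$ shows that it is non-zero. In case (b) the four legs can be chosen different from $i$.

Given two different channels, let $L$ be a largest one of their four sides, and let $L'$ be the other channel. Then $|L|\geq3$, and $L$ meets both sides of $L'$. After complementing $L'$ if necessary, choose $a,b\in L\cap L'$, $c\in L\setminus L'$, and a further leg $d\notin L'$. On $q^{abcd}$ we have $s_L=0\neq s_{L'}$. This proves (a).

For (c), one side of $L$, which we call $L$, contains legs $a\in J$ and $b\notin J$. Take $c,d\notin L$. The curve $q^{abcd}/z_{cd}$ is regular, since for $c,d\in J$ all entries of \eqref{q} are $O(\epsilon)$. On this curve $s_L=z_{ab}$ has a non-zero limit. A generic linear combination of such curves works for all $L$ at once.
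\end{proof}

\begin{lemma}\label{lem2}
The half-integrand of a BCJ family is regular on $Y$. Thus it is a homogeneous polynomial of degree $N$ in the entries of $\omega^{ab}$, whose coefficients have poles only at $z_{ij}=0$. Moreover, on every regular curve of every collision of $J$,
\begin{equation}
I=O(\epsilon^{1-|J|})\,.\label{log}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{KLT}, $I$ can have poles only on the hypersurfaces $s_L=0$ of $Y$. By Lemma \ref{lem1}(a) these are irreducible and distinct. Given $L$, choose $a,b\in L$ and $c\notin L$. In the ordering $(a,\alpha,b,c)$ the neighbors of $c$ are $a$ and $b$, so $L$ is not planar for any $\alpha$. By (ii), this form of \eqref{KLT} has no denominator $s_L$. Hence $I$ has no poles on the smooth variety $Y$, and is regular.

Now make the same choice for $L=J$. On a curve $s'(\epsilon)$ as in Lemma \ref{lem1}(c), both $\A$ and ${\cal S}$ stay finite. Each $\PT$ contains at most $|J|-1$ factors $1/z_{ij}$ with $i,j\in J$, which gives \eqref{log}. For an arbitrary regular curve $s(\epsilon)$, this argument applies to $s+ts'$ for all but finitely many $t$. Since $I(s+ts')$ is a polynomial in $t$ of degree at most $N$, interpolation gives the bound at $t=0$.
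\end{proof}

\subsection{Dependence on momenta}
\label{subsec-mom}

Fix $z$, and let $T$ be the set of $n-1$ legs with soft degree $\kappa$. We first transfer the soft behavior to $I$.

For $i\in T$, write $\A(\sigma)={\cal N}/{\cal D}$, where ${\cal D}$ contains $p$ factors of the form $s_{ij}$. The soft condition says that ${\cal N}=O(\tau^{\kappa+p})$ on generic lines \eqref{line}. This is a set of polynomial identities in $s^{(0)}\in K_i$ and $s^{(1)}\in K$, so it holds on all such lines. Take generic $s^{(0)}\in Y_z\cap K_i$ and $s^{(1)}\in Y_z$. By Lemma \ref{lem1}(a,b), ${\cal D}$ is then exactly of order $\tau^p$, so $\A=O(\tau^\kappa)$.

Next choose $a,b,c\neq i$ in \eqref{KLT}. The factor of \eqref{kernel} belonging to leg $i$ is $O(\tau)$. Therefore
\begin{equation}
I\ \text{vanishes to order at least}\ \kappa+1\ \text{on the subspace}\ \omega(e_i,\cdot)=0\ \text{of}\ Y_z\,.\label{vanish}
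\end{equation}

Take any $n-2$ legs of $T$, and expand $I$ in the corresponding coordinates $\omega_{ij}$. By \eqref{vanish}, each monomial contains each of these labels at least $\kappa+1$ times. A monomial has $2N$ labels in total, so
\begin{equation}
2(m+n-3)\geq(\kappa+1)(n-2)\,.
\end{equation}
This is \eqref{bound}. The counting resembles that of \cite{ART,Rodina}, but here there are no denominators and no constraints.

Suppose from now on that equality holds. Then each label occurs exactly $\kappa+1$ times. With $\omega^g(v,w)=\omega(gv,gw)$, this means that
\begin{equation}
I(\omega^g)=(\det g)^{\kappa+1}\,I(\omega)\label{GL}
\end{equation}
whenever $g$ is diagonal in a basis drawn from $\{e_i\}_{i\in T}$.

We claim that \eqref{GL} holds for all $g\in GL(V)$. Its infinitesimal form is linear in the generator, so it suffices to show that the diagonal generators span ${\rm End}(V)$. Fix $i\in T$, and let $\{\phi_j\}$ be the basis of $V^*$ dual to $\{e_j\}_{j\in T\setminus i}$. In the basis labeled by $T\setminus j$, the projector onto $e_i$ annihilates all $e_k$ with $k\in T\setminus\{i,j\}$. It is therefore a non-zero multiple of $e_i\otimes\phi_j$. Varying $j$ gives $e_i\otimes V^*$, and varying $i$ gives all of ${\rm End}(V)$.

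If $n$ is odd, then $\dim V$ is odd and every $\omega$ has a null vector. Rescaling this vector, with a complement fixed, preserves $\omega$ and changes $\det g$. Hence $I=0$, contrary to assumption. If $n$ is even, the non-degenerate forms make up one dense $GL(V)$ orbit, and the Pfaffian transforms with $\det g$. Thus
\begin{equation}
I=F(z)\,(\Pf'\omega)^{\kappa+1}\,,\label{F}
\end{equation}
where $F\neq0$ is rational and, by Lemma \ref{lem2}, has poles only at $z_{ij}=0$.

\subsection{Dependence on punctures}
\label{subsec-punct}

Assign M\"obius weights so that $z_{ij}$ has weight $1$ in $z_i$ and in $z_j$. A covariant function of weight $h$ in $z_i$, regular for distinct punctures, is $O(z_i^h)$ as $z_i\to\infty$. At fixed $s$, the functions $I$ and $\Pf'\omega$ have weights $-2$ and $-1$. So $F$ has weight $h=\kappa-1\geq0$ in every puncture.

Consider a collision of $J=\{1,2,3\}$ and the regular curve
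\begin{equation}
s(\epsilon)=\frac1\epsilon\,q^{1,2,3,n}+\sum_{j=2}^{n/2-1}q^{2j,\,2j+1,\,3,\,n}\,.
\end{equation}
After rows and columns $3$ and $n$ are removed, $\omega$ is block diagonal, with $\omega_{12}=z_{3n}/\epsilon$ and $\omega_{2j,2j+1}=z_{3n}$. Hence $\Pf'\omega=\pm z_{3n}^{n/2-2}/\epsilon$. Since $I=O(\epsilon^{-2})$ by \eqref{log}, we find
\begin{equation}
F=O(\epsilon^{h})\,.\label{triple}
\end{equation}
The same argument applies to a collision of any three punctures.

Let $k\in\mathbb Z$ be the order of $F$ at $z_1=z_2$, so that
\begin{equation}
F=z_{12}^k\,R(z_2,\dots,z_n)+O(z_{12}^{k+1})\,,\qquad R\neq0\,.
\end{equation}
The function $R$ has weight $2(h-k)$ in $z_2$. It also has order at least $h-k$ at $z_2=z_j$, for each $j\geq3$. To see this, take $P$ large, so that $G=(z_{12}z_{1j}z_{2j})^PF$ is holomorphic near $z_1=z_2=z_j$. By \eqref{triple}, the Taylor series of $G$ in $(z_{12},z_{2j})$ starts at degree at least $3P+h$. Dividing by $z_{12}^{P+k}$ and setting $z_{12}=0$ gives $z_{2j}^{2P}R=O(z_{2j}^{2P+h-k})$.

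If $k<h$, then $R$ is a non-zero polynomial in $z_2$ of degree at most $2(h-k)$ with at least $(n-2)(h-k)$ zeros. This is impossible for $n\geq5$. So $k\geq h$, and likewise for every pair of punctures. Consequently $F$ is a polynomial divisible by $\prod_{i<j}z_{ij}^h$. Its degree in $z_1$ is at least $(n-1)h$ and at most $h$. Therefore $h=0$, and $F$ is constant.

We have shown that $\kappa=1$ and $I\propto(\Pf'\omega)^2$. The NLSM itself satisfies the hypotheses, so $\A\propto\A_{\rm N}$, in agreement with the CHY formula of \cite{CHY3}. This proves Theorem \ref{thm1}.

We add three remarks. First, polynomial coefficients in \eqref{expansion} of mass dimension $2(n-2)$ define a BCJ family with $m=1$. If it has the Adler zero, it vanishes for odd $n$ and is a multiple of \eqref{ZWformula} for even $n$. The coefficients are therefore unique up to normalization and relations among the BAS amplitudes. This is the conjecture of \cite{ZW}.

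Second, the number $n-1$ is optimal. The family $s_{34}s_{45}\cdots s_{n-1,n}s_{n3}\,\A_{\rm S}(1,\dots,n|\sigma)$ has $m=1$ and the Adler zero in legs $3,\dots,n$, but it has a pole in $s_{12}$.

Third, for $\kappa=2$ and $3$, equality in \eqref{bound} is the power counting of the Dirac-Born-Infeld and special Galileon theories \cite{periodic}. The theorem shows that no BCJ family with $n\geq5$ shares both their power counting and their soft degree.

\section{Higher derivative corrections}
\label{sec-higher}

We now allow any mass dimension and impose no soft condition. Instead we forbid two-particle poles, as is appropriate for pions, which have no $3$-point amplitude. Define spaces ${\cal H}_m$ of functions on $Y$ as follows.
\begin{itemize}
\item ${\cal H}_m=0$ if $m\leq0$, and also if $m\leq2$ and $n$ is odd.
\item For even $n$, ${\cal H}_1$ is spanned by $(\Pf'\omega)^2$.
\item For even $n$, ${\cal H}_2$ is spanned by the functions $\Pf'\omega\;\omega_{i_1i_2}\omega_{i_3i_4}\cdots\omega_{i_{n-1}i_n}$, one for each pairing of the legs.
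\item For $m\geq3$, ${\cal H}_m$ is spanned by the products of $m+n-3$ factors $\omega_{ij}$ and $m-3$ factors $z_{kl}$ in which each label occurs two more times among the $\omega$'s than among the $z$'s.
\end{itemize}

\begin{theorem}\label{thm2}
Let $n\geq5$. The BCJ families of mass dimension $2m$ without two-particle poles are exactly the amplitudes \eqref{CHY} with $I\in{\cal H}_m$ obeying \eqref{log} for $3\leq|J|\leq n-3$. All their poles are simple. For even $n$:
\begin{itemize}
\item[\rm(a)] At $m=1$ the solutions are the multiples of $\A_{\rm N}$.
\item[\rm(b)] At $m=2$ the solution space has dimension $(n-1)!!-1$, and no non-zero solution is Bose symmetric.
\item[\rm(c)] At $m=3$ the Bose symmetric solutions form a space of dimension $n/2-1$, given by \eqref{Iw} below.
\end{itemize}
For odd $n$ there is no non-zero solution with $m\leq2$, and no non-zero Bose symmetric one with $m=3$.
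\end{theorem}

Part (a) removes the assumptions of locality and cyclic symmetry from the result of \cite{CR}. We prove the general statement in subsection \ref{subsec-general}, and solve \eqref{log} in subsections \ref{subsec-four} and \ref{subsec-six}.

\subsection{General order}
\label{subsec-general}

Suppose first that $\A$ is a BCJ family without two-particle poles. Replace $z_i$ by a vector $\lambda_i\in\C^2$, and $z_{ij}$ by $\langle ij\rangle=\det(\lambda_i,\lambda_j)$. Equations \eqref{SE} become
\begin{equation}
\sum_j\omega_{ij}\lambda_j=0\,,\qquad s_{ij}=\omega_{ij}\langle ij\rangle\,.\label{Z}
\end{equation}
Let $Z$ be the space of pairs $(\lambda,\omega)$ obeying the first equation, where $\omega$ is antisymmetric and $\lambda$ is any $2\times n$ matrix of rank $2$. It is a vector bundle over the space of such matrices, and hence smooth.

Formula \eqref{KLT} extends $I$ to a rational function on $Z$, with the transformation laws
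\begin{align}
\lambda_i\to t_i\lambda_i\,,\quad\omega_{ij}\to\frac{\omega_{ij}}{t_it_j}&:\qquad I\to\prod_it_i^{-2}\;I\,,\label{torus}\\
\lambda_i\to g\lambda_i\,,\quad g\in GL(2)&:\qquad I\to(\det g)^{m-3}\,I\,.\label{GL2}
\end{align}
The exponent in \eqref{GL2} is $N-n$. By these laws and Lemma \ref{lem2}, the extension is independent of $a,b,c$ and is regular where all $\langle ij\rangle\neq0$.

It is also regular at a generic point of the irreducible hypersurface $\langle ij\rangle=0$. Choose $b=i$ and $a,c\neq j$ in \eqref{KLT}. Then no $\PT(a,\beta,c,b)$ contains $\langle ij\rangle$. The only other denominators are multi-particle invariants $s_L$, and none of these vanishes identically on the hypersurface. Indeed, each side of $L$ contains a pair of legs different from $\{i,j\}$, and the bracket version of \eqref{q} for these two pairs has $s_L\neq0$. Since $Z$ is smooth, $I$ is regular on all of $Z$.

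The rows of $\lambda$ span a point of the Grassmannian ${\rm Gr}(2,n)$, and $\omega$ is a form on the fiber of the quotient bundle $Q$, which has rank $n-2$. By \eqref{GL2}, $I$ belongs to
\begin{equation}
H_{N,\ell}=H^0\big({\rm Gr}(2,n),\ {\rm Sym}^N(\Lambda^2Q)\otimes{\cal O}(\ell)\big)\,,\qquad\ell=m-3\,.
\end{equation}
Two standard facts determine this space \cite[chapters 2 and 4]{Weyman}.
\begin{itemize}
\item ${\rm Sym}^N\Lambda^2$ is the direct sum of the Schur functors $S_\mu$, where $\mu$ runs once over the partitions of $2N$ whose columns all have even length. On $Q$, only those with at most $n-2$ rows survive.
\item By the Borel-Weil theorem, $H^0(S_\mu Q\otimes{\cal O}(\ell))$ is the irreducible $GL(n)$ representation of highest weight $(\mu_1,\dots,\mu_{n-2},-\ell,-\ell)$ if $\mu_{n-2}\geq-\ell$. Otherwise it is zero.
\end{itemize}

Let $\ell\geq0$. Multiply the polynomials in $\omega$ belonging to $S_\mu\C^n$ by the polynomials of degree $\ell$ in the brackets. The products span a non-zero $GL(n)$-invariant subspace of $H^0(S_\mu Q\otimes{\cal O}(\ell))$, hence all of it. So $I$ is a polynomial in the $\omega_{ij}$ and $\langle kl\rangle$, and \eqref{torus} selects the monomials of ${\cal H}_m$.

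Let $\ell<0$. Then $\mu$ must have at least $|\ell|$ columns of length $n-2$, which forces $n$ to be even. Removing $|\ell|$ such columns changes the representation only by a power of the determinant. Thus $H_{N,\ell}$ and $H_{N',0}$ have equal dimensions, where $N'=N-|\ell|(n-2)/2$. The function $\Pf'\omega$ is regular on $Z$, since at each point some $\langle ab\rangle$ is non-zero. Multiplication by $(\Pf'\omega)^{|\ell|}$ is an injection $H_{N',0}\to H_{N,\ell}$, and hence a bijection. Therefore
\begin{equation}
I=(\Pf'\omega)^{3-m}f(\omega)
\end{equation}
with $f$ a polynomial. By \eqref{torus}, we can take each label to occur $m-1$ times in every monomial of $f$. This gives $I\in{\cal H}_m$ for $m\leq2$. In all cases \eqref{log} holds by Lemma \ref{lem2}.

Conversely, let $I\in{\cal H}_m$ obey \eqref{log} for multi-particle $J$, and define $\A$ by \eqref{CHY}. These functions are rational of degree $m$. The linear algebra leading to \eqref{KLT} still applies, and with $a=1$, $b=n$ it gives (i). In a collision of two legs $i,j$, the entry $\omega_{ij}=-\sum_{k\neq j}\omega_{ik}$ stays finite on regular curves, so
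\begin{equation}
I=O(1)\qquad\text{for }|J|=2\,.\label{two}
\end{equation}

To locate the poles we view \eqref{CHY} as a pushforward, as in \cite{ABHY}. The moduli space $\overline{\cal M}_{0,n}$ is smooth and projective, with a normal crossing boundary \cite{Brown}. The boundary has one component $D_J$ for each channel, and components meet only if their channels lie in a common tree. In \eqref{collision}, $\epsilon$ is a local equation for $D_J$, and the measure $d\mu=d^nz/{\rm vol}\,SL(2)$ behaves as $\epsilon^{|J|-1}\,d\epsilon/\epsilon$.

Near any point, choose coordinates $x_1,\dots,x_{n-3}$ in which the boundary is $x_1\cdots x_k=0$. Put $\theta_a=dx_a/x_a$ for $a\leq k$, and $\theta_a=dx_a$ otherwise. Write
\begin{equation}
\sum_{i<j}s_{ij}\,d\log z_{ij}=\sum_aE_a\theta_a\,,\qquad
\PT(\sigma)\,d\mu=f_\sigma\bigwedge_a\theta_a\,,\qquad I\,d\mu=f_I\bigwedge_a\theta_a\,.
\end{equation}
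The $E_a$ are holomorphic in $x$ and linear in $s$, and $E_a=s_J$ on $D_J=\{x_a=0\}$. They are linearly independent at every point, for two reasons. The residues $s_J$ of a tree are independent. Also, the one-forms on the left include $d\log$ of every cross-ratio, and the finite non-zero cross-ratios supply coordinates along each boundary stratum. Hence $\overline Y=\{E_a=0\}$ is a vector bundle over $\overline{\cal M}_{0,n}$, and $s_J$ vanishes on its part over $D_J$.

The function $f_\sigma$ is holomorphic, and it vanishes on $D_J$ if $J$ is not planar for $\sigma$. A regular curve passes through every point of $\overline Y$ over a generic point of $D_J$. So, by \eqref{log} and \eqref{two}, $f_I$ is holomorphic on $\overline Y$ and vanishes over the two-particle components. Let $\Pi_\sigma$ be the product of $s_J$ over the planar multi-particle channels, and let $ds$ be a constant volume form on $K$. Then \eqref{CHY} reads
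\begin{equation}
\Pi_\sigma\,\A(\sigma)\,ds=\sum_{\rm solutions}\ \frac{\Pi_\sigma f_\sigma f_I}{x_1\cdots x_k}\ \frac{ds}{\det(\partial E/\partial x)}\,.
\end{equation}
The first factor is holomorphic on $\overline Y$, because its numerator vanishes over every boundary component. The second is the holomorphic volume form on $\overline Y$ obtained as the residue of $dx\,ds/\prod_aE_a$.

The right side is thus the trace of a holomorphic top form under the proper, generically finite map $\overline Y\to K$. Such a trace is locally square integrable and so has no poles \cite{Griffiths}. Hence $\Pi_\sigma\A(\sigma)$ is a polynomial. This proves (ii), the absence of two-particle poles, and the simplicity of all other poles.

\subsection{Two and four derivatives}
\label{subsec-four}

Let $n$ be even. On a regular curve, $\omega_{ij}=O(1/\epsilon)$ for $i,j\in J$, and the other entries are finite. Computing $\Pf'\omega$ with one removed leg in $J$ and one outside gives
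\begin{equation}
\Pf'\omega=O\big(\epsilon^{-\lfloor(|J|-1)/2\rfloor}\big)\,,\qquad
\omega_{i_1i_2}\cdots\omega_{i_{n-1}i_n}=O\big(\epsilon^{-\lfloor|J|/2\rfloor}\big)\,.
\end{equation}
So \eqref{log} holds on all of ${\cal H}_1$ and ${\cal H}_2$. This proves (a).

The matrices $\omega$ occurring in $Z$ are exactly the singular antisymmetric ones, and $\Pf\,\omega$ is an irreducible polynomial. Hence a polynomial in $\omega$, homogeneous in each label, vanishes on $Y$ if and only if it is divisible by $\Pf\,\omega$. The only relation among the $(n-1)!!$ pairings is therefore $\Pf\,\omega=0$, which gives the dimension in (b).

Since $\A$ determines $I$, a family is Bose symmetric exactly when $I$ is permutation invariant. Suppose that $I=\Pf'\omega\,f(\omega)$ is invariant. By averaging, we may take the polynomial $f$ to be odd under each exchange of legs. Permutations act transitively on pairings, so $f\propto\Pf\,\omega$ and $I=0$. This completes (b). For amplitudes assumed to factorize, the absence of a four-derivative solution was already known \cite{CPT,BKOPT,Bartsch}.

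\subsection{Six derivatives}
\label{subsec-six}

For $m=3$, each label occurs twice in every monomial, so the monomials are products of cycles $\omega_{i_1i_2}\omega_{i_2i_3}\cdots\omega_{i_ki_1}$. Reversing an odd cycle is a relabeling which flips the sign of the monomial. After symmetrization only even cycles remain. In particular, there is no Bose symmetric solution for odd $n$.

Let $n=2r$. For a partition $\nu$ of $r$, define
\begin{equation}
P_\nu(\omega)=\sum_{\pi}{\rm sgn}(\pi)\prod_i\omega_{i\pi(i)}\,,
\end{equation}
where $\pi$ runs over the permutations with cycle lengths $2\nu_1,2\nu_2,\dots$. These polynomials are linearly independent. The general invariant element of ${\cal H}_3$ is
\begin{equation}
I=\sum_\nu\chi(\nu)\,P_\nu(\omega)\,.\label{chi}
\end{equation}
On singular matrices, the only relation among the $P_\nu$ is $\sum_\nu P_\nu=\det\omega=0$. Indeed, a relation equals $\Pf\,\omega$ times a combination of pairings which is odd under exchanges, and that combination is again proportional to $\Pf\,\omega$. This holds for matrices of any even size.

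It remains to impose \eqref{log}. Only permutations preserving $J$ can contribute at order $\epsilon^{-|J|}$, so there is no condition for odd $|J|$. For $|J|=2k$ the condition is
\begin{equation}
\sum_{\nu\vdash k}\ \sum_{\nu'\vdash r-k}\chi(\nu\cup\nu')\,P_\nu(B)\,P_{\nu'}(B')=0\,,\label{BB}
\end{equation}
where $B$ is the limit of the block of $\epsilon\omega$ on $J$, and $B'$ is the limit of the block of $\omega$ on the complement of $J$.

By \eqref{SE}, $B$ annihilates $(1,\dots,1)$ and $B'$ annihilates $(z_j-z_0)_{j\notin J}$. Every such pair occurs. The curves $q^{abcd}/\epsilon$ with three legs in $J$ have $B'=0$ and span the possible $B$. The curves $q^{abcd}$ with one leg in $J$ have $B=0$ and span the possible $B'$. Rescaling rows and columns multiplies \eqref{BB} by a non-zero factor, and turns the two null vectors into arbitrary vectors without zero entries. By continuity, \eqref{BB} is required precisely for all singular $B$ and $B'$.

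Since there is exactly one relation on each side, \eqref{BB} is equivalent to
\begin{equation}
\chi(\nu\cup\nu')=g_k(\nu)+g'_k(\nu')\,,\qquad\nu\vdash k\,,\quad\nu'\vdash r-k\,,\quad 2\leq k\leq r-2\,,\label{additive}
\end{equation}
for some functions $g_k,g'_k$. Every additive function $\chi(\nu)=\sum_jw_{\nu_j}$ solves \eqref{additive}, and we claim that there are no other solutions.

Given a solution, choose $w_1,\dots,w_r$ to match its values on the $r$ partitions $(j,1^{r-j})$, and subtract the resulting additive function. Any other partition has the form $(k)\cup\nu'$, where $k\geq2$ and $\nu'$ has a part larger than $1$. Then \eqref{additive} gives
\begin{equation}
\chi\big((k)\cup\nu'\big)=\chi(k,1^{r-k})+\chi\big((1^k)\cup\nu'\big)-\chi(1^r)\,.
\end{equation}
Induction on the number of parts larger than $1$ shows that the remainder vanishes.

The Bose symmetric six-derivative solutions are therefore
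\begin{equation}
I_w=\sum_{\pi}{\rm sgn}(\pi)\,\Big(\sum_{\text{cycles }\gamma\text{ of }\pi}w_{|\gamma|/2}\Big)\prod_{i=1}^n\frac{s_{i\pi(i)}}{z_{i\pi(i)}}\,,\label{Iw}
\end{equation}
where $\pi$ runs over the permutations with only even cycles, and $w_1,\dots,w_{n/2}$ are arbitrary constants. The function $I_w$ vanishes on $Y$ exactly when $\chi$ is constant, that is, when $w_j\propto j$. The dimension is $n/2-1$, and Theorem \ref{thm2} is proved.

Weighting a cycle expansion by a count of its cycles, which corresponds here to constant $w_j$, was introduced by He and Zhang for $F^3$ amplitudes \cite{HZ}. A CHY formula for the particular six-derivative correction of abelian Z-theory was proposed by Mizera and Skrzypek \cite{MS}. The new content of \eqref{Iw} is the complete list of solutions at every multiplicity. Factorization, which we have not imposed, is known to leave a single solution at $6$ and $8$ points \cite{BKOPT}.

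\section{Summary}
\label{sec-summary}

We proved that a family of mass dimension $2$ with the double copy structure, planar poles and the Adler zero in $n-1$ legs is a multiple of the NLSM amplitude, and vanishes for odd $n$. This settles the conjecture of \cite{ZW}. Locality, factorization and Bose symmetry all come out as consequences. The mechanism is that $n-1$ Adler zeros generate a $GL(n-2)$ symmetry of the half-integrand.

When two-particle poles are absent, the half-integrand extends over ${\rm Gr}(2,n)$. This gives an explicit finite spanning set at every multiplicity and derivative order, subject only to the linear conditions \eqref{log}. We solved these conditions completely at two and four derivatives, and for Bose symmetric amplitudes at six derivatives. We have not solved them in closed form at higher orders. Our arguments also use unconstrained Mandelstam variables, so they do not address extra solutions that may exist in a fixed low dimension.

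\end{document}
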